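\documentclass[twoside]{article}
\usepackage{amssymb, enumerate, amsmath, amsthm}
\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Global existence for the parabolic-parabolic Keller-Segel model in $\R^2$:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and complete proof of a theorem of Calvez and Corrias: below the mass $8\pi$,
the parabolic-parabolic Keller-Segel system in the plane has a global weak solution satisfying
the free energy inequality. A one-line bound for the heat kernel is used twice. Integrated in
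time, it replaces the Onofri and logarithmic Hardy-Littlewood-Sobolev inequalities. Taken at a
single time, it turns the entropy bound directly into the estimate $\|n(t)\|_\infty\le C/t$.
The convergence of approximate solutions is then read off from Duhamel's formula.
\end{abstract}

\paragraph{keywords.} Chemotaxis, parabolic system, global weak solutions, free energy,
heat kernel.

\section{Introduction}

Many cells move towards a chemical which they secrete themselves. This attraction competes with
their random motion, and it may make the population aggregate. After normalization, the model of
Patlak, Keller and Segel \cite{Patlak,KS} for the cell density $n$ and the chemical
concentration $c$ is
\begin{equation}\label{KS}
\left\{\begin{array}{rcll}
\partial_t n&=&\Delta n-\nabla\cdot(n\nabla c),& t>0,\ x\in\R^2,\\[1mm]
\e\,\partial_t c&=&\Delta c+n-\alpha c,& t>0,\ x\in\R^2,
\end{array}\right.
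\qquad (n,c)|_{t=0}=(n_0,c_0).
\end{equation}
The mass $M=\int n_0\,dx$ is conserved, and the free energy
\[
\E(t)=\int_{\R^2}\Big(n\log n-nc+\frac12|\nabla c|^2+\frac\alpha2c^2\Big)\,dx
\]
is formally non-increasing.

For the parabolic-elliptic system $\e=\alpha=0$, the threshold between global existence and
blow-up is $M=8\pi$ \cite{BDP}, and Fournier and Tardy \cite{FT} have given a simple proof of
non-explosion in that case. For $\e>0$, the known proofs that reach the threshold combine the
free energy with a sharp functional inequality, as Nagai, Senba and Yoshida \cite{NSY} did on
bounded domains. Calvez and Corrias \cite{CC} obtained global existence in $\R^2$ for $M<8\pi$.
They use the Onofri or the logarithmic Hardy-Littlewood-Sobolev inequality, minimization lemmas,
moment estimates and a nonlinear differential inequality for truncated $L^p$ norms, and they
sketch the construction of the solution. The moment assumption was removed by Nagai and Ogawa
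\cite{NO} for $M<4\pi$, and by Mizoguchi \cite{Mi} for $M<8\pi$ by means of a modified entropy
and the Trudinger-Moser inequality. Uniqueness is studied in \cite{CM}, and Hosono \cite{Ho} has
recently treated general data of mass $8\pi$.

Our aim is an elementary proof, construction included, of the main result of \cite{CC}.

\begin{thm}[Global existence]\label{th:main}
Let $\e>0$ and $\alpha\ge0$. Let $n_0,c_0\ge0$ satisfy
\begin{description}
\item[(H1)] $n_0$, $n_0\log(1+|x|^2)$ and $n_0\log n_0$ belong to $L^1(\R^2)$;
\item[(H2)] $c_0\in H^1(\R^2)$ if $\alpha>0$; \ $c_0\in L^1(\R^2)$ and
$\nabla c_0\in L^2(\R^2)$ if $\alpha=0$;
\item[(H3)] $n_0c_0\in L^1(\R^2)$.
\end{description}
If $M<8\pi$, then \eqref{KS} has a global non-negative weak solution such that, for every $T>0$,
\begin{enumerate}[(i)]
\item $\|n(t)\|_1=M$ for all $t$, and $n\log(1+|x|^2)$, $n\log n$, $nc$ belong to
$L^\infty(0,T;L^1)$;
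\item $c\in L^\infty(0,T;H^1)$, and also $c\in L^\infty(0,T;L^1)$ if $\alpha=0$;
\item for all $t>0$ the two integrals below are finite, and
\[
\E(t)+\int_0^t\!\!\int_{\R^2}n|\nabla(\log n-c)|^2\,dx\,ds
+\e\int_0^t\!\!\int_{\R^2}|\partial_tc|^2\,dx\,ds\le\E(0);
\]
\item $\|n(t)\|_p\le C(T)\,t^{-1+1/p}$ for $0<t\le T$ and $1\le p\le\infty$.
\end{enumerate}
\end{thm}

Here \emph{weak} means that $n$, $c$ and $n\nabla c$ are locally integrable on
$\R^2\times[0,\infty)$ and that \eqref{KS}, with its initial data, holds against smooth compactly
supported test functions. As usual, $n|\nabla(\log n-c)|^2$ stands for
$|2\nabla\sqrt n-\sqrt n\,\nabla c|^2$. This is \cite[Theorem 1.1]{CC}, with the case $p=\infty$
added in (iv).

Let $P_\tau$ be the convolution with $G_\tau(x)=(4\pi\tau)^{-1}e^{-|x|^2/4\tau}$. The proof rests
on the inequality
\begin{equation}\label{key}
\|P_\tau f\|_\infty\le K+\frac1{4\pi\tau}\int_{\{f>K\}}f\,dx\qquad(f\ge0,\ \ \tau,K>0).
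\end{equation}
It holds because $f\le K+f\mathbf 1_{\{f>K\}}$, while $G_\tau$ has integral $1$ and maximum
$1/(4\pi\tau)$. Integrating \eqref{key} in $\tau$ yields the entropy bound, and the threshold
$8\pi$ is twice the $4\pi$ above. Using \eqref{key} for one well chosen $\tau$ yields the
$L^\infty$ bound, which gives at once the continuation of solutions, the regularizing effect (iv)
and the compactness. So we need no sharp functional inequality, no $L^p$ energy estimate or Moser
iteration, no local theory in critical spaces and no Aubin-Lions lemma. The cases $\alpha=0$ and
$\alpha>0$ are treated together.

Several ideas are borrowed. The entropy $\int(1+n)\log(1+n)$ is due to Nagai \cite{Na}, and
Proposition \ref{prop:fe} is a rescaled form of the known identity for it (see \cite{Mi,Ho}).
Lemma \ref{lem:coupling} is a non-sharp Trudinger-Moser inequality in dual form; only its
derivation is of interest, and cutting a function at a variable height is the device of
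Marcinkiewicz interpolation. Passing through the $H^{-1}$ norm amounts to the chemical energy
minimization of \cite{CC}. Hosono and Lauren\c cot \cite{HL} combine that minimization with a
Brezis-Merle inequality \cite{BM} for a related system in $\R^4$, and theirs is the closest
argument to Section \ref{sec:apriori} that we know. That equi-integrability prevents blow-up goes
back to \cite{JL} (see also \cite{Cao}), and time-weighted norms in Duhamel's formula are
classical \cite{We}.

Section \ref{sec:fe} introduces solutions with bounded data and their free energy. Section
\ref{sec:apriori} bounds their entropy, and Section \ref{sec:reg} their maximum. Theorem
\ref{th:main} is proved in Section \ref{sec:global}. The routine local theory is in the Appendix.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $\|g\|_{H^1}^2=\|g\|_2^2+\|\nabla g\|_2^2$.
Integrals without a domain are over $\R^2$. For $f\ge0$ we set
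\[
S(f)=\int(1+f)\log(1+f)\,dx .
\]
Constants $C$ depend only on $\e$, $\alpha$, $M$, the time horizon $T$ and an upper bound for
$S(n_0)+\|c_0\|_{H^1}^2$.

\section{The regular solutions and the free energy}\label{sec:fe}

Young's inequality for convolutions gives, for $1\le q\le\infty$,
\begin{equation}\label{heat}
\|P_tf\|_q\le\|f\|_q,\qquad\|\nabla P_tf\|_q\le Ct^{-1/2}\|f\|_q,\qquad
\|P_tf\|_\infty\le Ct^{-1/2}\|f\|_2 .
\end{equation}
The same bounds hold for $Q_t=e^{-\alpha t/\e}P_{t/\e}$. We solve \eqref{KS} in the form
\begin{align}
n(t)&=P_tn_0-\int_0^t\nabla\cdot P_{t-s}(n\nabla c)(s)\,ds,\label{Dn}\\
c(t)&=Q_tc_0+\frac1\e\int_0^tQ_{t-s}n(s)\,ds.\label{Dc}
\end{align}
By the semigroup property, these formulas may be restarted from any intermediate time.

Let $W=L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$. We use two textbook facts, whose
proofs are recalled in Appendix \ref{ap:linear}.
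\begin{description}
\item[(L1)] If $u_0\in L^2$ and $f\in L^2(0,T;H^{-1})$, then $u=P_tu_0+\int_0^tP_{t-s}f(s)\,ds$
lies in $W$ and solves $\partial_tu=\Delta u+f$.
\item[(L2)] Let $u,v\in W$, and let $\beta\in C^1(\R)$ with $\beta'$ Lipschitz and
$\beta(0)=\beta'(0)=0$. Then $\int uv\,dx$ and $\int\beta(u)\,dx$ are absolutely continuous in
time, with derivatives $\langle\partial_tu,v\rangle+\langle\partial_tv,u\rangle$ and
$\langle\partial_tu,\beta'(u)\rangle$.
\end{description}
Let $X$ be the space of continuous $L^2$ functions vanishing at infinity, with norm
$\|\cdot\|_2+\|\cdot\|_\infty$.

\begin{lem}[Local existence]\label{lem:local}
Let $n_0\in L^1\cap X$ and $c_0\in H^1$ be non-negative, with $\nabla c_0\in X$. Then
\eqref{Dn}--\eqref{Dc} has a non-negative solution on an interval $[0,T^*)$, with $n$ and
$\nabla c$ continuous in time with values in $X$, and $\|n(t)\|_1=M$. The functions $n$, $c$,
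$\nabla c$ belong to $W$ for each $T<T^*$. If $T^*<\infty$, then $\|n(t)\|_X+\|\nabla c(t)\|_X$
is unbounded as $t\to T^*$.
\end{lem}

This is the contraction principle; see Appendix \ref{ap:local}. We call these solutions
\emph{regular}. For them, $\nabla n$, $\Delta c$ and $\partial_tc$ are square integrable on
$\R^2\times(0,T)$.

To avoid the singularity of $\log n$ at $n=0$, we set, for $0<\delta\le1$ and $s\ge0$,
\[
h_\delta(s)=(s+\delta)\log(s+\delta)-\delta\log\delta,\qquad
\beta_\delta(s)=h_\delta(s)-(1+\log\delta)s .
\]
Both $\partial_\delta h_\delta$ and $\beta_\delta'$ equal $\log(1+s/\delta)$. So $h_\delta(s)$
decreases to $s\log s$ as $\delta\downarrow0$, and $\beta_\delta$ is convex and non-negative;
extended by zero to $s<0$, it is admissible in (L2). For densities of mass $M$, the integrals of
$h_\delta(n)$ and $\beta_\delta(n)$ differ by a constant. Note that $\int h_1(n)\,dx=S(n)$. Define
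\[
\E_\delta=\int\Big(h_\delta(n)-nc+\frac12|\nabla c|^2+\frac\alpha2c^2\Big)dx,\qquad
V_\delta=2\nabla\sqrt{n+\delta}-\frac{n+\delta/2}{\sqrt{n+\delta}}\,\nabla c .
\]

\begin{proposition}\label{prop:fe}
For a regular solution, $\E_\delta$ is locally absolutely continuous and
\begin{equation}\label{fe}
\frac{d}{dt}\E_\delta+\|V_\delta\|_2^2+\e\|\partial_tc\|_2^2\le\frac\delta4\|\nabla c\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $J=\nabla n-(n+\frac\delta2)\nabla c=\sqrt{n+\delta}\;V_\delta$. By mass conservation, (L2)
and the two equations,
\begin{align*}
\frac d{dt}\E_\delta
&=\big\langle\partial_tn,\ \log(1+n/\delta)-c\big\rangle
-\int(\Delta c+n-\alpha c)\,\partial_tc\,dx\\
&=-\int\Big(J+\frac\delta2\nabla c\Big)\cdot\frac{J-\frac\delta2\nabla c}{n+\delta}\,dx
-\e\|\partial_tc\|_2^2\\
&=-\|V_\delta\|_2^2-\e\|\partial_tc\|_2^2+\frac{\delta^2}4\int\frac{|\nabla c|^2}{n+\delta}\,dx .
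\end{align*}
Since $n+\delta\ge\delta$, this gives \eqref{fe}.
\end{proof}

We shall take $\delta=1$ for the \emph{a priori} estimates, and $\delta\to0$ for the free energy
inequality.

\section{\emph{A priori} estimates from the heat kernel}\label{sec:apriori}

The only negative term in $\E_1$ is $-\int nc\,dx$. Below the mass $8\pi$, the first use of
\eqref{key} absorbs it.

\begin{lem}[The coupling term]\label{lem:coupling}
Let $M<8\pi$. There are $\theta\in(0,1)$ and $C_0\ge0$, depending only on $M$, such that
\[
\int fg\,dx\le\theta\Big(S(f)+\frac12\|g\|_{H^1}^2\Big)+C_0
\]
for all $g\in H^1$ and all non-negative $f\in L^1\cap L^2$ of mass $M$.
\end{lem}

\begin{proof}
Choose $p>1$ and $\theta\in(0,1)$ with $pM\le8\pi\theta^2$. Apply \eqref{key} with
$K=\tau^{-1/p}$, so that $f(x)>K$ means $\tau>f(x)^{-p}$. Using $e^{-\tau}\le1/(1+\tau)$ and
exchanging the integrals, we get
\begin{align*}
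\int_0^\infty e^{-\tau}\|P_\tau f\|_\infty\,d\tau
&\le\Gamma\big(1-\tfrac1p\big)
+\frac1{4\pi}\int f(x)\int_{f(x)^{-p}}^\infty\frac{d\tau}{\tau(1+\tau)}\,dx\\
&=\Gamma\big(1-\tfrac1p\big)+\frac1{4\pi}\int f\log(1+f^p)\,dx
\ \le\ \Gamma\big(1-\tfrac1p\big)+\frac p{4\pi}S(f).
\end{align*}
By Plancherel's theorem, it follows that
\[
\|f\|_{H^{-1}}^2=\int\frac{|\hat f|^2}{1+|\xi|^2}\,d\xi
=\int_0^\infty e^{-\tau}\!\int f\,P_\tau f\,dx\,d\tau
\le M\,\Gamma\big(1-\tfrac1p\big)+2\theta^2S(f).
\]
Finally $\int fg\,dx\le\frac1{2\theta}\|f\|_{H^{-1}}^2+\frac\theta2\|g\|_{H^1}^2$.
\end{proof}

\begin{thm}[\emph{A priori} estimates]\label{th:apriori}
A regular solution of mass $M<8\pi$ satisfies
\begin{equation}\label{apriori}
S(n(t))+\|c(t)\|_{H^1}^2\le C\qquad\hbox{for }t\le T,\ t<T^*.
\end{equation}
\end{thm}

\begin{proof}
Let $\F=\E_1+\frac12\|c\|_2^2+C_0$. Lemma \ref{lem:coupling} gives
\begin{equation}\label{coercive}
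\F\ge(1-\theta)\Big(S(n)+\frac12\|c\|_{H^1}^2\Big)+\frac\alpha2\|c\|_2^2 .
\end{equation}
By \eqref{fe} with $\delta=1$,
\[
\F'\le\frac14\|\nabla c\|_2^2-\e\|\partial_tc\|_2^2+\int c\,\partial_tc\,dx
\le\frac14\|\nabla c\|_2^2+\frac1{4\e}\|c\|_2^2\le\frac{1+1/\e}{2(1-\theta)}\,\F .
\]
Since $n_0c_0\ge0$, we have $\F(0)\le C$, and Gronwall's lemma concludes.
\end{proof}

\begin{rem}[Growth in time]\rm
Theorem \ref{th:main} asserts no rate in $T$, but scaling provides one. Once $T^*=\infty$ is
known, take $T\ge1$. The pair $Tn(\sqrt Tx,Tt)$, $c(\sqrt Tx,Tt)$ solves \eqref{KS} with
$T\alpha$ in place of $\alpha$, and its $\F(0)$ is $O(1+\log T)$. The Gronwall constant above
does not involve $\alpha$. So \eqref{coercive} at time $1$ shows that
$\int n\log(1+n)\,dx+\|\nabla c\|_2^2+\alpha\|c\|_2^2$ is $O(1+\log T)$ at time $T$.
\end{rem}

\section{Regularizing effect}\label{sec:reg}

If $n$ has size $L$, then the drift has size $\sqrt L$, so it has little effect during a small
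fraction of the time $1/L$. By \eqref{key}, that much time is enough for the diffusion to lower
any high peak of small mass.

\begin{thm}\label{th:Linfty}
A regular solution of mass $M<8\pi$ is global, and
\begin{equation}\label{Linfty}
\|n(t)\|_\infty\le Ct^{-1},\qquad\|\nabla c(t)\|_\infty\le Ct^{-1/2}\qquad\hbox{for }0<t\le T.
\end{equation}
\end{thm}

\begin{proof}
Fix $T'\le T$ with $T'<T^*$, and set
\[
N=1+\sup_{0<t\le T'}t\,\|n(t)\|_\infty<\infty .
\]
Below, $0<t\le T'$, and the constants do not depend on $N$ or $T'$.

\smallskip
{\sl First step: the drift.} Restart \eqref{Dc} at time $t-\sigma$, where $\sigma=t/(2N)$. On
$[t/2,t]$ we have $\|n\|_\infty\le2N/t$. Hence \eqref{heat} and \eqref{apriori} give
\begin{equation}\label{drift}
\|\nabla c(t)\|_\infty\le C\sigma^{-1/2}\|\nabla c(t-\sigma)\|_2+C\sigma^{1/2}\,\frac Nt
\le C\Big(\frac Nt\Big)^{1/2}.
\end{equation}

{\sl Second step: the density.} Restart \eqref{Dn} at time $t-\tau$, where $\tau=\eta t/N$ and
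$0<\eta\le\frac12$. On $[t/2,t]$ we have $\|n\nabla c\|_\infty\le C(N/t)^{3/2}$ by \eqref{drift}.
Also $\int_{\{n>K\}}n\,dx\le S(n)/\log(1+K)$. So \eqref{key}, \eqref{heat} and \eqref{apriori}
give
\[
\|n(t)\|_\infty\le K+\frac C{\tau\log(1+K)}+C\tau^{1/2}\Big(\frac Nt\Big)^{3/2}
=K+C\Big(\frac1{\eta\log(1+K)}+\sqrt\eta\Big)\frac Nt ,
\]
with $C$ independent of $\eta$ and $K$. Choose $\eta$ small, then $K$ large, so that the
coefficient of $N/t$ is at most $\frac12$. Multiplying by $t$ and taking the supremum, we obtain
$N\le1+KT+N/2$, that is, $N\le2+2KT$.

With \eqref{drift}, this proves \eqref{Linfty} for $t<T^*$. If $T^*$ were finite, we could take
$T=T^*$. Since $\|n\|_2^2\le M\|n\|_\infty$ and $\|\nabla c\|_2\le C$, the norms $\|n(t)\|_X$ and
$\|\nabla c(t)\|_X$ would stay bounded as $t\to T^*$, against Lemma \ref{lem:local}.
\end{proof}

\section{Global existence}\label{sec:global}

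We now prove Theorem \ref{th:main}. Hypothesis (H1) gives $S(n_0)<\infty$. Hypothesis (H2) gives
$c_0\in H^1$ also when $\alpha=0$, because $\hat c_0$ is then bounded and $|\xi|\hat c_0\in L^2$.

Let $(n^j,c^j)$ be the regular solution with data $n_0^j=P_{1/j}n_0$ and $c_0^j=P_{1/j}c_0$. Its
mass is $M$. By Jensen's inequality for $\beta_\delta$, and by \eqref{heat},
\begin{equation}\label{data}
\int h_\delta(n_0^j)\,dx\le\int h_\delta(n_0)\,dx,\qquad\|c_0^j\|_{H^1}\le\|c_0\|_{H^1}.
\end{equation}
So these solutions are global, and \eqref{apriori} and \eqref{Linfty} hold uniformly in $j$. In
particular, with $F^j=n^j\nabla c^j$,
\begin{equation}\label{flux}
\|n^j(t)\|_2\le Ct^{-1/2},\qquad\|F^j(t)\|_1\le Ct^{-1/2},\qquad
\|F^j(t)\|_\infty\le Ct^{-3/2}\qquad(0<t\le T).
\end{equation}

{\sl First step: convergence.} Along a subsequence, $(n_0^j,c_0^j)\to(n_0,c_0)$ almost everywhere,
and $F^j$ converges weakly-$*$ in $L^\infty(\R^2\times(1/k,k))$ for every $k$. The limit $F$
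satisfies the same two bounds as $F^j$ for almost every $t$. We claim that, for \emph{every} $x$
and $t>0$,
\begin{equation}\label{limit}
n^j(x,t)\longrightarrow n(x,t):=P_tn_0(x)
-\int_0^t\!\!\int\nabla G_{t-s}(x-y)\cdot F(y,s)\,dy\,ds .
\end{equation}
Indeed, consider \eqref{Dn} for $n^j$ and let $0<\rho<t/2$. The first term converges. The kernel
$\nabla G_{t-s}(x-y)$ is integrable in $(y,s)$, so the part $s>\rho$ of the integral converges.
The part $s<\rho$ is at most $Ct^{-3/2}\sqrt\rho$ by \eqref{flux}, for $F$ as well as for each
$F^j$. Letting $\rho\to0$ proves the claim.

Thus $0\le n(t)\le C/t$. Since $\int\nabla G_{t-s}\,dx=0$ and
$\int_0^t(t-s)^{-1/2}\|F(s)\|_1\,ds<\infty$, integrating \eqref{limit} in $x$ gives
$\|n(t)\|_1=M$. This proves (iv). Non-negative functions that converge pointwise and have the
same integral as their limit converge in $L^1$ (Scheff\'e's lemma). With the $L^\infty$ bound, we
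get $n^j(t)\to n(t)$ in $L^2$ for each $t>0$.

Define $c\ge0$ from $n$ by \eqref{Dc}. By \eqref{heat}, \eqref{flux} and dominated convergence,
\[
\|c^j(t)-c(t)\|_{H^1}\le\|c_0^j-c_0\|_{H^1}+C\int_0^t(t-s)^{-1/2}\|n^j(s)-n(s)\|_2\,ds
\longrightarrow0 .
\]
Therefore $F^j(t)\to(n\nabla c)(t)$ in $L^1$ for each $t>0$, and $F=n\nabla c$. So $(n,c)$
satisfies \eqref{Dn}--\eqref{Dc} with $n\nabla c\in L^1(\R^2\times(0,T))$, and it is a weak
solution.

\smallskip
{\sl Second step: integrability.} By Fatou's lemma, $(n,c)$ satisfies \eqref{apriori}. Lemma
\ref{lem:coupling} then bounds $\int nc\,dx$ on $(0,T]$. When $\alpha=0$, \eqref{Dc} gives
$\|c(t)\|_1=\|c_0\|_1+Mt/\e$. This proves (ii).

Let $w=\log(1+|x|^2)$ and $w_R=\min(w,R)$. Since $|\nabla w_R|\le1$, we have
$P_tw_R\le w+C\sqrt t$ and $|\nabla P_tw_R|\le1$. Testing \eqref{Dn} against $w_R$ and letting
$R\to\infty$, we find
\[
\int n(t)\,w\,dx\le\int n_0w\,dx+CM\sqrt t+\int_0^t\|F(s)\|_1\,ds\le\int n_0w\,dx+C .
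\]
From $\log y\le y$ we get $n\log(e^{-2w}/n)\le e^{-2w}$, whence
\[
|n\log n|\le(1+n)\log(1+n)+2nw+(1+|x|^2)^{-2}.
\]
This completes (i). In particular, $\E(t)$ is finite.

\smallskip
{\sl Third step: the free energy inequality.} Fix $t\le T$ and $0<\delta\le1$. By \eqref{fe} and
\eqref{apriori},
\begin{equation}\label{fej}
\E^j_\delta(t)+\int_0^t\big(\|V^j_\delta\|_2^2+\e\|\partial_tc^j\|_2^2\big)\,ds
\le\E_\delta^j(0)+C\delta .
\end{equation}
We let $j\to\infty$ first, and examine the terms in turn.

At time $0$, \eqref{data}, the convergence $c_0^j\to c_0$ in $H^1$ and Fatou's lemma for
$n_0^jc_0^j\ge0$ give $\limsup\E_\delta^j(0)\le\E_\delta(0)$.

At time $t$, Fatou's lemma for $\beta_\delta(n^j)\ge0$ and the convergence of $(n^j(t),c^j(t))$ in
$L^2\times H^1$ give $\liminf\E^j_\delta(t)\ge\E_\delta(t)\ge\E(t)$.

On $\R^2\times(0,t)$, the $n^j$ are locally bounded and converge pointwise, while $c^j\to c$ in
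$L^2(0,t;H^1)$. Hence $V^j_\delta\to V_\delta$ and $\partial_tc^j\to\partial_tc$ as distributions.
The $L^2$ norm, with the value $+\infty$ allowed, is lower semicontinuous for this convergence.
Thus \eqref{fej} yields
\[
\E(t)+\int_0^t\big(\|V_\delta\|_2^2+\e\|\partial_tc\|_2^2\big)\,ds\le\E_\delta(0)+C\delta .
\]
Now let $\delta\to0$. Since $n_0\log n_0\le h_\delta(n_0)\le h_1(n_0)$, dominated convergence gives
$\E_\delta(0)\to\E(0)$, which is finite by (H1)--(H3). Moreover
$V_\delta\to2\nabla\sqrt n-\sqrt n\,\nabla c$ as distributions. Lower semicontinuity gives the
inequality in (iii), and its integrals are finite because $\E(t)$ is. Theorem \ref{th:main} is
proved. \qed

\begin{rem}[On the hypotheses]\rm
The moment of $n_0$ was used only to propagate that moment and to make $n\log n$ integrable. The
first step needs nothing beyond $M<8\pi$, $S(n_0)<\infty$ and $c_0\in H^1$. Hypothesis (H3)
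follows from the other assumptions, by Lemma \ref{lem:coupling} applied to $(n_0^j,c_0)$ and
Fatou's lemma.
\end{rem}

\section{Appendix}

\subsection{The two linear facts}\label{ap:linear}

For (L1), the equation $\partial_t\hat u+|\xi|^2\hat u=\hat f$ gives
\[
\partial_t|\hat u|^2+|\xi|^2|\hat u|^2\le|\hat u|^2+\frac{|\hat f|^2}{1+|\xi|^2}.
\]
Gronwall's lemma and integration in $\xi$ show that $u\in L^2(0,T;H^1)$. Then
$\partial_tu=\Delta u+f\in L^2(0,T;H^{-1})$.

For (L2), the formulas are clear for $u^k=P_{1/k}u$ and $v^k=P_{1/k}v$, which lie in
$H^1(0,T;L^2)$. These functions converge to $u$ and $v$ in $W$. Moreover $\beta'(u^k)$ is bounded
in $L^2(0,T;H^1)$ and converges to $\beta'(u)$ in $L^2$, hence weakly in $L^2(0,T;H^1)$. So the
formulas, integrated in time, pass to the limit.

\subsection{The local existence Lemma}\label{ap:local}

\begin{proof}[Proof of Lemma \ref{lem:local}]
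The space $X$ is a Banach algebra on which $P_t$ and $Q_t$ are strongly continuous. For pairs
$u=(n,b)$ in $C([0,T];X\times X^2)$, with $T\le1$, set
\[
\Phi(u)(t)=\Big(P_tn_0-\int_0^t\nabla\cdot P_{t-s}(nb)(s)\,ds,\quad
Q_t\nabla c_0+\frac1\e\int_0^t\nabla Q_{t-s}n(s)\,ds\Big).
\]
By \eqref{heat}, $\|\Phi(0)\|\le R:=\|n_0\|_X+\|\nabla c_0\|_X$ and
\[
\|\Phi(u)-\Phi(\tilde u)\|\le C_\e\sqrt T\,\big(1+\|u\|+\|\tilde u\|\big)\,\|u-\tilde u\| .
\]
So $\Phi$ is a contraction of the ball of radius $2R$ when $C_\e\sqrt T(1+4R)\le\frac12$. Given its
fixed point $(n,b)$, define $c\in C([0,T];H^1)$ by \eqref{Dc}; then $\nabla c=b$. The time $T$
depends only on $R$ and $\e$, so repeating the construction gives $T^*$ and the stated alternative.

The flux $n\nabla c$ is continuous in time with values in $L^1\cap L^2$. Hence \eqref{Dn} gives
$n(t)\in L^1$ and $\int n(t)\,dx=M$. By (L1), $n\in W$. After a change of time scale, (L1) also
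applies to $e^{\alpha t/\e}c$ and to its gradient, so $c,\nabla c\in W$. Finally, (L2) with
$\beta(s)=\frac12\min(s,0)^2$ gives
\[
\frac d{dt}\int\beta(n)\,dx=-\int_{\{n<0\}}\nabla n\cdot(\nabla n-n\nabla c)\,dx
\le\frac12\|\nabla c\|_\infty^2\int\beta(n)\,dx .
\]
Since $\beta(n_0)=0$, we conclude that $n\ge0$, and then $c\ge0$ by \eqref{Dc}.
\end{proof}

\end{document}
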